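\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Anosov holonomies: a short proof]{Anosov representations and spatially compact conformally flat spacetimes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Sma\"i proved that a $P_1$-Anosov representation into $O_0(2,n)$ with negative limit set is the holonomy of a spatially compact, globally hyperbolic, maximal conformally flat spacetime, and that this spacetime contains an anti-de Sitter black hole unless the limit set is an $(n-1)$-sphere. We give a short and elementary proof. Maximizing Geroch's volume functions along the orbits gives an invariant Cauchy time function on the invisible domain. Minimizing a Euclidean norm along the orbits shows that the group acts cocompactly on its level sets. Neither the space of causal geodesics nor any theorem on cocompact domains of discontinuity is needed.
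\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $n\geq 2$, and let $O_0(2,n)$ be the identity component of the isometry group of the space $\R^{2,n}$, whose bilinear form is written $\la\cdot,\cdot\ra$. This paper gives a new proof of a theorem of R.~Sma\"i \cite{Smai} (see also the exposition \cite{SmaiTSG}), which associates a conformally flat spacetime with certain Anosov representations into this group.

\subsection{Conformally flat spacetimes}

The isotropic rays of $\R^{2,n+1}=\R^{2,n}\oplus\R$ form the \emph{Einstein universe} $Ein_{1,n}$, a conformally flat spacetime of dimension $n+1$. The group $O_0(2,n)$ acts on it conformally, fixing the last coordinate. It preserves the hypersurface $Ein_{1,n-1}$ of isotropic rays of $\R^{2,n}$. Each side of this hypersurface is a conformal copy of anti-de Sitter space $AdS_{1,n}$.

A spacetime is \emph{globally hyperbolic} (GH) if it has a Cauchy hypersurface, and \emph{spatially compact} if this hypersurface is compact. It is \emph{maximal} if it cannot be enlarged while keeping the same Cauchy hypersurface. We write CGHM when all three properties hold. The definitions are made precise in Section~\ref{s:prelim}.

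\subsection{Anosov representations}

These representations are due to F.~Labourie \cite{Lab} and, for general hyperbolic groups, to O.~Guichard and A.~Wienhard \cite{GW}. Let $\Gamma$ be an infinite Gromov hyperbolic group. A $P_1$-Anosov representation $\rho:\Gamma\to O_0(2,n)$ has a compact invariant \emph{limit set} $\Lambda\subset Ein_{1,n-1}$ (see Section~\ref{s:anosov}). This set is \emph{negative} if $\la\lambda,\lambda'\ra<0$ for all distinct $\lambda,\lambda'\in\Lambda$. Its \emph{invisible domain} is
\[
\Omega=\{p\in Ein_{1,n}:\ \la p,\lambda\ra<0\ \text{ for all }\lambda\in\Lambda\}.
\]

\begin{theorem}[{Sma\"i \cite[Theorems 1.1 and 5.1]{Smai}}]\label{main}
Let $\rho:\Gamma\to O_0(2,n)$ be a $P_1$-Anosov representation with negative limit set $\Lambda$, and let $G=\rho(\Gamma)$.
\begin{enumerate}
\item The group $G$ acts properly discontinuously on $\Omega$. Each component of $G\backslash\Omega$ is a CGHM conformally flat spacetime with holonomy group $G$.
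\item If $\Lambda$ is not a topological $(n-1)$-sphere, then $G\backslash\Omega$ is connected and contains a conformally embedded $AdS$-spacetime with black hole, whose holonomy group is $G$.
\end{enumerate}
\end{theorem}

We prove maximality among all GH conformal spacetimes, conformally flat or not.

\begin{remark}\label{torsion}
The quotient is a manifold when $G$ is torsion-free. Otherwise it has to be read as an orbifold, in \cite{Smai} as well as here: the freeness argument of \cite{Smai} covers elements of infinite order, and an elliptic element of a lattice of $O_0(1,n)$ does have fixed points in $\Omega$. For an orbifold, CGHM means that $\Omega$ is GH and maximal and has an invariant Cauchy hypersurface with compact quotient. Our constructions are $G$-equivariant and allow torsion.
\end{remark}

\subsection{Extrema along orbits}

The main difficulty is spatial compactness. When $\Gamma$ is a uniform lattice of $O_0(1,n)$, the set $\Lambda$ is a sphere, and the result goes back to T.~Barbot and Q.~M\'erigot \cite{BM}. The proof of the general case in \cite{Smai} passes through a space of causal geodesics. It establishes a cocompactness theorem of O.~Guichard, F.~Kassel and A.~Wienhard \cite{GKW} for this space, using expansion estimates in a Grassmannian and a criterion of M.~Kapovich, B.~Leeb and J.~Porti \cite{KLP}. It then identifies the lightlike geodesics of the quotient with the unit tangent bundle of a Cauchy hypersurface. Maximality is obtained from developing maps and results of C.~Rossi Salvemini (see \cite{Rossi}).

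The proof below uses none of these tools and stays inside $\Omega$. It has three steps.
\begin{enumerate}
\item Let $V^-(p)$ and $V^+(p)$ be the volumes of the past and the future of $p$ in $\Omega$. Then $\log\bigl(\max_{g}V^-(gp)/\max_g V^+(gp)\bigr)$ is an invariant Cauchy time function.
\item If $S$ is one of its level sets, then $S\cup\Lambda$ is compact. The rays spanned by vectors that are shortest in their orbit form a closed set which meets every orbit of $S$ and misses $\Lambda$. So $G\backslash S$ is compact.
\item The past of a future boundary point of $\Omega$ meets any Cauchy hypersurface in a set accumulating on $\Lambda$. So no such point can be added, and $\Omega$ is maximal.
\end{enumerate}

The ingredients have classical sources. The volume functions are R.~Geroch's \cite{Geroch}. Invariant time functions for compact groups were constructed by O.~M\"uller \cite{Muller}; we have not seen the maximum over an orbit used for this purpose. Step (2) adapts the argument of A.~Beardon and B.~Maskit \cite{BeM} that a Dirichlet domain stays away from conical limit points. A Dirichlet domain serves a similar purpose in \cite{BM}, and the domains defined by norms, which go back to Selberg, are studied for Anosov groups by C.~Davalo and J.~M.~Riestenberg \cite{DR}. The description of $\Omega$ by two Lipschitz functions, the lightlike segment used in step (3) and the black hole region all come from \cite{Barbot,BM,Smai}. What we need about them is proved below.

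\subsection{Organization of the paper}

Section~\ref{s:prelim} collects the Lorentzian background. Section~\ref{s:anosov} derives two linear-algebraic properties of Anosov representations. Theorem~\ref{main} is proved in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{The causal structure of spacetimes}

Our spacetimes are oriented, time-oriented conformal Lorentzian manifolds. It is convenient to allow them to be disconnected. As usual, $I^\pm$ and $J^\pm$ denote chronological and causal futures and pasts. A subset is \emph{causally convex} if it contains every causal curve whose endpoints it contains.

A \emph{Cauchy hypersurface} is a subset that every inextendible causal curve meets exactly once. A \emph{Cauchy time function} is a continuous function that restricts to an increasing bijection onto $\R$ along every inextendible future-directed causal curve. Its level sets are Cauchy hypersurfaces.

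\begin{definition}
An open conformal embedding $M\to N$ is a \emph{Cauchy embedding} if it maps some Cauchy hypersurface of $M$ onto a Cauchy hypersurface of $N$. A GH spacetime $M$ is \emph{maximal} if all its Cauchy embeddings are surjective.
\end{definition}

A maximal spacetime has maximal components, since a Cauchy embedding of one component extends by the identity on the others.

We use the following textbook facts (see \cite{Geroch}, \cite[Section 6.6]{HE}, \cite[Chapter 14]{ON}). Let $\Sigma$ be a Cauchy hypersurface of $N$.
\begin{itemize}
\item[(C1)] $\Sigma$ is a topological hypersurface, and the pair $(N,\Sigma)$ is homeomorphic to the pair $(\Sigma\times\R,\Sigma\times\{0\})$.
\item[(C2)] For every $z\in N$, the sets $J^\pm(z)\cap\Sigma$ are compact.
\item[(C3)] Open subsets of $N$ are strongly causal, and causally convex open subsets are GH.
\end{itemize}
Requiring Cauchy hypersurfaces to be smooth and spacelike would change nothing: all Cauchy hypersurfaces of $N$ are homeomorphic, and a smooth spacelike one exists \cite{BS}.

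\subsection{The Einstein universe and anti-de Sitter space}\label{s:ein}

Take coordinates $(u,v,x)$ on $\R^{2,n+1}$, with $x\in\R^{n+1}$, in which the quadratic form is $-u^2-v^2+|x|^2$ and $\R^{2,n}=\{x_{n+1}=0\}$. We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm. We write $[w]$ for the ray of a vector $w$, and use the same letter for a ray and a vector spanning it when the choice does not matter.

The map $(x,t)\mapsto[\cos t,\sin t,x]$ is a conformal covering of $Ein_{1,n}$ by $\Sp^n\times\R$, with metric $ds^2-dt^2$. It identifies the strip $\{|t|<\pi/2\}$ with the open set $\{u>0\}$. Let $d$ be the distance on the round sphere $\Sp^n$. In $\Sp^n\times\R$, the point $(x',t')$ lies in $J^+(x,t)$ if and only if $d(x,x')\leq t'-t$, and in $I^+(x,t)$ if and only if the inequality is strict. For two points of the strip,
\begin{equation}\label{sign}
\la (x,t),(x',t')\ra=\cos d(x,x')-\cos(t-t')<0\iff |t-t'|<d(x,x').
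\end{equation}

The hypersurface $Ein_{1,n-1}$ lies over the equator $\Sp^{n-1}=\{x_{n+1}=0\}$. The map $w\mapsto[w,1]$ identifies $AdS_{1,n}=\{w\in\R^{2,n}:\la w,w\ra=-1\}$, conformally and equivariantly, with the part of $Ein_{1,n}$ over the hemisphere $\mathcal H=\{x_{n+1}>0\}$. The anti-de Sitter metric becomes $(ds^2-dt^2)/x_{n+1}^2$, so $Ein_{1,n-1}$ is its conformal boundary.

\section{Anosov representations}\label{s:anosov}

We use the same definition as \cite{Smai}, which originates in \cite{GGKW}. Let $\sigma_1(g)=\|g\|\geq\sigma_2(g)$ be the two largest singular values of $g\in O(2,n)$. Note that $\sigma_2(g)\geq 1$.

\begin{definition}
A representation $\rho:\Gamma\to O_0(2,n)$ with image $G$ is \emph{$P_1$-Anosov} if:
\begin{enumerate}
\item $\sigma_1(g_k)/\sigma_2(g_k)\to\infty$ for every sequence of distinct elements $g_k\in G$;
\item there is a continuous equivariant map $\xi:\partial\Gamma\to Ein_{1,n-1}$ which sends distinct points to non-orthogonal rays, and sends the attracting fixed point of each $\gamma$ of infinite order to an attracting fixed point of $\rho(\gamma)$.
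\end{enumerate}
Its \emph{limit set} is $\Lambda=\xi(\partial\Gamma)$.
\end{definition}

Thus $\xi$ is a homeomorphism onto $\Lambda$, which has at least two points. We need two standard facts. The first says that $\xi(\partial\Gamma)$ is the limit set in the dynamical sense (\cite[Section 5]{GGKW}, recalled in \cite[Section 3.2]{GKW}). The second says that the boundary points of a hyperbolic group are conical \cite{Bow}; we transport it to $\Lambda$ by $\xi$.
\begin{itemize}
\item[(A1)] If the $g_k\in G$ are distinct and $g_k/\|g_k\|\to L$, then the image of $L$, which is a line by condition (1), is spanned by a point of $\Lambda$.
\item[(A2)] If $\Lambda$ has more than two points, then for each $\lambda\in\Lambda$ there are distinct elements $g_k\in G$ and points $a\neq b$ of $\Lambda$ such that $g_k\lambda\to a$ and $g_k\lambda'\to b$ for all $\lambda'\in\Lambda\setminus\{\lambda\}$.
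\end{itemize}

\begin{lemma}\label{rankone}
Every sequence of distinct elements of $G$ has a subsequence $(g_k)$ such that $\|g_k\|\to\infty$ and $g_k/\|g_k\|$ converges, on $\R^{2,n+1}$, to a map $w\mapsto c\,\la w,\lambda_-\ra\lambda_+$ with $c\neq0$ and $\lambda_\pm\in\Lambda$.
\end{lemma}

\begin{proof}
We have $\|g_k\|\geq\sigma_1(g_k)/\sigma_2(g_k)\to\infty$, so the last coordinate disappears in the limit and we may work in $\R^{2,n}$. Extract so that $g_k/\|g_k\|\to L$. Since $g_k^{-1}$ is the adjoint of $g_k$ for $\la\cdot,\cdot\ra$ and has the same norm, $g_k^{-1}/\|g_k^{-1}\|$ converges to the adjoint $L^*$. By (A1), the images of $L$ and $L^*$ are spanned by points $\lambda_+$ and $\lambda_-$ of $\Lambda$. Finally, $\ker L=(\operatorname{im}L^*)^\perp=\lambda_-^\perp$.
\end{proof}

\begin{lemma}\label{shrink}
If $[w]\in\Lambda$, then $\|gw\|<\|w\|$ for some $g\in G$.
\end{lemma}

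\begin{proof}
If $\Lambda$ has two points, then $[w]$ is the attracting fixed point of some $g\in G$. Its eigenvalue is then greater than $1$, and $g^{-1}$ shortens $w$.

Otherwise, apply (A2) to $\lambda=[w]$ and extract as in Lemma~\ref{rankone}. Choose $[w']\in\Lambda$ different from $\lambda$ and $\lambda_-$. Then $\la w',\lambda_-\ra\neq0$, so $\|g_kw'\|\to\infty$. On the other hand, representing $a$ and $b$ by unit vectors,
\[
\frac{\la w,w'\ra}{\|g_kw\|\,\|g_kw'\|}=\Bigl\la\frac{g_kw}{\|g_kw\|},\frac{g_kw'}{\|g_kw'\|}\Bigr\ra\longrightarrow\la a,b\ra\neq0 .
\]
So the product $\|g_kw\|\,\|g_kw'\|$ is bounded, and $\|g_kw\|\to0$.
\end{proof}

\begin{remark}
One may instead let $\xi$ take values in the space of isotropic lines, and ask that its image have a negative lift $\Lambda$ to the space of rays. The only negative lifts are $\pm\Lambda$, so $\rho(\gamma)\Lambda=\varepsilon(\gamma)\Lambda$ for a character $\varepsilon:\Gamma\to\{\pm1\}$. Our arguments apply unchanged to $\varepsilon\rho$, which has the same projective action as $\rho$ and preserves the time orientation. Only the orientability of the quotient can be lost, when $n$ is odd.
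\end{remark}

\section{Conformally flat spacetimes and Anosov representations}\label{s:proof}

From now on, $\rho$ is $P_1$-Anosov and $\Lambda$ is negative. The domain $\Omega$ is $G$-invariant by its definition.

\subsection{The invisible domain of the limit set}\label{s:domain}

\subsubsection*{Description in the conformal model}
Represent two distinct points of $\Lambda$ by vectors with $\la\lambda_0,\lambda_1\ra=-2$. The vectors $(\lambda_0\pm\lambda_1)/2$ are orthogonal and have squares $\mp1$. We can therefore choose the coordinates so that $\lambda_0=(1,0,y_0)$ and $\lambda_1=(1,0,-y_0)$, with $y_0\in\Sp^{n-1}$.

The product with $\lambda_0+\lambda_1$ equals $-2u$, and it is negative on $\Omega\cup\Lambda$. So $\Omega$ and $\Lambda$ lie in the strip $\{|t|<\pi/2\}$, and we regard them as subsets of $\Sp^n\times\R$. By \eqref{sign}, $\Lambda$ is the graph of a function $f:\Lambda_0\to(-\pi/2,\pi/2)$ on a compact set $\Lambda_0\subset\Sp^{n-1}$, and
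\begin{equation}\label{strict}
|f(y)-f(y')|<d(y,y')\qquad\text{for all } y\neq y' \text{ in }\Lambda_0 .
\end{equation}
Define two $1$-Lipschitz functions on $\Sp^n$ by
\[
f^+(x)=\min_{y\in\Lambda_0}\bigl(f(y)+d(x,y)\bigr),\qquad f^-(x)=\max_{y\in\Lambda_0}\bigl(f(y)-d(x,y)\bigr).
\]
By \eqref{strict} and the triangle inequality, $f^-=f^+=f$ on $\Lambda_0$ and $f^-<f^+$ elsewhere. Since $f(\pm y_0)=0$, we have $f^+\leq\pi/2$ and $f^-\geq-\pi/2$. Hence \eqref{sign} gives
\[
\Omega=\{(x,t)\in\Sp^n\times\R:\ f^-(x)<t<f^+(x)\}.
\]

If $\Lambda_0\neq\Sp^{n-1}$, then $\Omega$ is connected. If $\Lambda_0=\Sp^{n-1}$, it has two components. These are distinguished by the sign of $x_{n+1}$, so both are $G$-invariant.

\begin{lemma}\label{causal}
\begin{enumerate}
\item The domain $\Omega$ is causally convex in $\Sp^n\times\R$.
\item A future-inextendible causal curve of $\Omega$ converges to a point $(x,f^+(x))$ with $x\notin\Lambda_0$. The same holds in the past, with $f^-$.
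\item If $\Sigma$ is a Cauchy hypersurface of $\Omega$, then $\Sigma\cup\Lambda$ is the graph of a continuous function $h:\Sp^n\to\R$, with $f^-<h<f^+$ outside $\Lambda_0$. In particular, $\Sigma\cup\Lambda$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a future-directed causal curve, the functions $t-f^\pm(x)$ are nondecreasing. This gives (1).

Along the curve in (2), $t$ is bounded and $x$ is a $1$-Lipschitz function of $t$. So the curve converges to a point $(x,t)\in\overline\Omega\setminus\Omega$. By monotonicity $t>f^-(x)$. Hence $t=f^+(x)$ and $x\notin\Lambda_0$.

For (3), each vertical segment of $\Omega$ is an inextendible causal curve, so $\Sigma$ is the graph of a function $h$ on $\Sp^n\setminus\Lambda_0$. By (1), no two points of $\Sigma$ are causally related in $\Sp^n\times\R$, so $h$ is $1$-Lipschitz. Set $h=f$ on $\Lambda_0$. The inequalities $f^-\leq h\leq f^+$ give continuity there.
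\end{proof}

\subsubsection*{Dynamical properties}

\begin{lemma}\label{dyn}
Let $K\subset\Omega$ be compact. Every neighborhood of $\Lambda$ contains $gK$ for all but finitely many $g\in G$. If $[w]\in\Omega$, then $\|gw\|\to\infty$ as $g$ leaves every finite subset of $G$.
\end{lemma}

\begin{proof}
It suffices to consider a sequence $(g_k)$ as in Lemma~\ref{rankone}. For unit vectors $w$ with $[w]\in K$, the product $\la w,\lambda_-\ra$ is negative and bounded away from $0$. So $\|g_kw\|\to\infty$, and $g_k[w]$ converges uniformly on $K$ to one of the two rays $\pm\lambda_+$. The limit is $\lambda_+$, because $u>0$ on both $\Omega$ and $\Lambda$.
\end{proof}

Since $\Lambda$ is disjoint from $\Omega$, the action of $G$ on $\Omega$ is properly discontinuous. Stabilizers are finite, so the action is free if $G$ is torsion-free. The quotient $M=G\backslash\Omega$ is conformally flat. Each of its components is the quotient by $G$ of a connected open subset of $Ein_{1,n}$, and so has holonomy group $G$.

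\subsection{CGHM conformally flat spacetime}\label{s:cghm}

\subsubsection*{Global hyperbolicity}
Write $r_+=\max(r,0)$. For $(x,t)\in\Sp^n\times\R$, set
\[
V^-(x,t)=\int_{\Sp^n}\bigl(t-d(x,y)-f^-(y)\bigr)_+\,dy,\qquad
V^+(x,t)=\int_{\Sp^n}\bigl(f^+(y)-d(x,y)-t\bigr)_+\,dy .
\]
At a point of $\Omega$, these are the volumes of its past and its future in $\Omega$. The function $V^-$ has the following properties.
\begin{itemize}
\item[(a)] It is continuous and positive on $\Omega$. It is also continuous on the whole of $\Sp^n\times\R$ and vanishes on the graph of the $1$-Lipschitz function $f^-$. In particular, it vanishes on $\Lambda$.
\item[(b)] It is strictly increasing along future-directed causal curves of $\Omega$. Indeed, when we pass from $(x,t)$ to a later point $(x',t')$, the integrand does not decrease at any $y$, and it increases strictly at $y=x'$.
\item[(c)] It tends to $0$ along every past-inextendible causal curve of $\Omega$, by (a) and Lemma~\ref{causal}(2).
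\end{itemize}
The function $V^+$ has the time-reversed properties.

\begin{proposition}\label{time}
For $p\in\Omega$, let $T^\pm(p)=\sup_{g\in G}V^\pm(gp)$. Then $\tau=\log(T^-/T^+)$ is a $G$-invariant Cauchy time function on $\Omega$.
\end{proposition}

\begin{proof}
Let $K\subset\Omega$ be compact and let $\epsilon>0$. By (a) and Lemma~\ref{dyn},
\begin{equation}\label{small}
V^-\circ g<\epsilon\ \text{ on }K\quad\text{for all but finitely many }g\in G.
\end{equation}
Taking $\epsilon=\min_KV^-$, we see that on $K$ the function $T^-$ is the maximum of finitely many functions $V^-\circ g$. Each $g$ preserves future-directed causal curves. So $T^-$ is continuous, positive and, by (b), strictly increasing along such curves. It is invariant by construction.

Let $c$ be a past-inextendible causal curve of $\Omega$, let $p$ be a point of $c$, and let $\epsilon>0$. By \eqref{small} and (b), for all but finitely many $g$ we have $V^-\circ g<\epsilon$ on the whole part of $c$ preceding $p$. For each remaining $g$, the curve $g\circ c$ is past-inextendible in $\Omega$, so $V^-\circ g$ tends to $0$ along $c$ by (c). Thus $T^-$ tends to $0$ at the past end of $c$.

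In the same way, $T^+$ is continuous, positive, invariant and strictly decreasing, and it tends to $0$ at the future end of every inextendible causal curve. Hence $\tau$ increases strictly from $-\infty$ to $+\infty$ along every such curve.
\end{proof}

Inextendible causal curves of $M$ lift to inextendible causal curves of $\Omega$, so $\tau$ descends to a Cauchy time function on $M$. Therefore $S=\tau^{-1}(0)$ is an invariant Cauchy hypersurface of $\Omega$, and $G\backslash S$ is a Cauchy hypersurface of $M$.

\subsubsection*{Spatial compactness}

\begin{proposition}\label{compact}
The quotient $G\backslash S$ is compact.
\end{proposition}

\begin{proof}
Consider the closed set
\[
D=\{[w]\in Ein_{1,n}:\ \|w\|\leq\|gw\|\ \text{ for all }g\in G\}.
\]
By Lemma~\ref{dyn}, the orbit of a vector $w$ with $[w]\in S$ contains a shortest vector. So $D\cap S$ meets every orbit of $S$. By Lemma~\ref{shrink}, $D$ is disjoint from $\Lambda$. So $D\cap S=D\cap(S\cup\Lambda)$, which is compact by Lemma~\ref{causal}(3).
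\end{proof}

\subsubsection*{Maximality}

\begin{proposition}\label{max}
The spacetime $\Omega$ is maximal.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is a proper open subset of a spacetime $N$, and that $\Sigma$ is a Cauchy hypersurface of both. Let $h$ be the function given by Lemma~\ref{causal}(3).

Any point of $N\setminus\Omega$ is joined to $\Sigma$ by a timelike curve. Follow such a curve from $\Sigma$ to its first point $z$ outside $\Omega$. The situation being symmetric in time, we may assume that it is future-directed. We obtain a future-inextendible timelike curve $c$ of $\Omega$ which converges to $z$ in $N$. By (C2), the set $K=J_N^-(z)\cap\Sigma$ is a compact subset of $\Omega$.

In $\Sp^n\times\R$, the curve $c$ converges to a point $q=(x,f^+(x))$ with $x\notin\Lambda_0$. Choose $y\in\Lambda_0$ such that $f^+(x)=f(y)+d(x,y)$. For $0<s\leq d(x,y)$, let $x_s$ be the point at distance $s$ from $y$ on a fixed minimizing arc from $y$ to $x$. Since $f^+$ is $1$-Lipschitz,
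\[
f^+(x_s)=f(y)+s=f^+(x)-d(x,x_s).
\]
The first equality and \eqref{strict} show that $x_s\notin\Lambda_0$. So $p_s=(x_s,h(x_s))$ belongs to $\Sigma$, and $h(x_s)<f^+(x_s)$. The second equality now gives $q\in I^+(p_s)$.

The open set $I^+(p_s)$ therefore contains a point of $c$. By causal convexity, a timelike curve from $p_s$ to this point stays in $\Omega$. Continuing along $c$, we find that $p_s\in K$. But $p_s\to(y,f(y))\in\Lambda$ as $s\to0$, which contradicts the compactness of $K\subset\Omega$.
\end{proof}

\begin{corollary}\label{maxM}
If $G$ acts freely on $\Omega$, then $M$ is maximal.
\end{corollary}

\begin{proof}
Let $M\subset N$ be a Cauchy embedding, with common Cauchy hypersurface $\Sigma$. By (C1), both $M$ and $N$ deformation retract onto $\Sigma$, so the inclusion is a homotopy equivalence. The covering $\Omega\to M$ is therefore the restriction over $M$ of a covering $\widehat N\to N$. Coverings send inextendible causal curves to inextendible causal curves, so the preimage of $\Sigma$ is a Cauchy hypersurface of both $\Omega$ and $\widehat N$. Proposition~\ref{max} gives $\Omega=\widehat N$, and hence $M=N$.
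\end{proof}

This proves part (1) of Theorem~\ref{main}.

\subsection{AdS-spacetimes and black holes}

We use the notion of \cite{Barbot,Smai}, which is modeled on the solutions of Ba\~nados, Teitelboim and Zanelli \cite{BTZ}.

\begin{definition}
An \emph{$AdS$-spacetime with black hole} is a strongly causal spacetime $A$, locally isometric to $AdS_{1,n}$, with a non-empty strongly causal conformal boundary $O$, such that some points of $A$ cannot be joined to $O$ by a future-directed causal curve.
\end{definition}

Assume that $\Lambda$ is not a topological $(n-1)$-sphere. Then $\Lambda_0\neq\Sp^{n-1}$, so $M$ is connected. Set
\[
E=\Omega\cap(\mathcal H\times\R),\qquad \partial E=\Omega\cap(\Sp^{n-1}\times\R),\qquad A=G\backslash E,\qquad O=G\backslash\partial E .
\]
The set $E$ is a connected invariant open subset of $AdS_{1,n}$. So $A$ is an $AdS$-spacetime with holonomy group $G$. It is conformally an open subset of $M$, and hence is strongly causal by (C3).

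By Section~\ref{s:ein}, the conformal boundary of $A$ is $O$, which is non-empty because $\Lambda_0\neq\Sp^{n-1}$. Moreover, $\partial E$ is the invisible domain of $\Lambda$ in $Ein_{1,n-1}$. The proofs of Lemmas~\ref{causal} and~\ref{dyn} and of Section~\ref{s:cghm} apply word for word with $\Sp^{n-1}$ in place of $\Sp^n$. So $O$ is CGHM, possibly disconnected, and in particular strongly causal.

It remains to determine the past of $O$. Define a $1$-Lipschitz function on $\Sp^n$ by
\[
b(x)=\max_{y\in\Sp^{n-1}}\bigl(f^+(y)-d(x,y)\bigr).
\]
It coincides with $f^+$ on $\Sp^{n-1}$.

\begin{proposition}\label{hole}
A point $(x,t)\in E$ can be joined to $\partial E$ by a future-directed causal curve of $E\cup\partial E$ if and only if $t<b(x)$. The open set $B=\{(x,t)\in E:\ t>b(x)\}$ is non-empty and $G$-invariant, and $G\backslash B$ is GH.
\end{proposition}

\begin{proof}
If such a curve ends at $(y,s)\in\partial E$, then $t\leq s-d(x,y)<f^+(y)-d(x,y)\leq b(x)$.

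Conversely, suppose that $t+d(x,y)<f^+(y)$ for some $y\in\Sp^{n-1}$. We also have $t+d(x,y)>f^-(x)+d(x,y)\geq f^-(y)$, so the point $(y,t+d(x,y))$ lies in $\partial E$. It is reached from $(x,t)$ by the lightlike segment over the minimizing arc from $x$ to $y$. This arc stays in $\mathcal H$ until its endpoint, and the segment stays in $\Omega$ by causal convexity.

Thus $B$ is the interior of the complement in $E$ of the past of $\partial E$, and so it is invariant. The pole $o$ of $\mathcal H$ is at distance $\pi/2$ from every point of $\Sp^{n-1}$. Since $f^+\leq\pi/2$ and $|f|<\pi/2$,
\[
f^-(o)\leq b(o)\leq 0<\min f+\pi/2=f^+(o).
\]
Hence $(o,t)\in B$ for small $t>0$.

Finally, $t-b(x)$ is nondecreasing along future-directed causal curves, and it is negative on $\partial E$. So a future-directed causal curve of $\Omega$ starting in $B$ never meets $\partial E$ and stays in $B$. It follows that $G\backslash B$ is causally convex in $M$, and it is GH by (C3).
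\end{proof}

Causal curves of $A\cup O$ lift to $E\cup\partial E$. So no future-directed causal curve issued from the non-empty region $G\backslash B$ reaches $O$, and $A$ is an $AdS$-spacetime with black hole. This completes the proof of Theorem~\ref{main}. Reflection in the equator commutes with $G$, so $M$ is the union of two conformal copies of $A$ glued along $O$.

\begin{thebibliography}{99}

\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, \emph{Black hole in three-dimensional spacetime}, Phys. Rev. Lett. \textbf{69} (1992), 1849--1851.

\bibitem{Barbot} T.~Barbot, \emph{Causal properties of AdS-isometry groups, I and II}, Adv. Theor. Math. Phys. \textbf{12} (2008).

\bibitem{BM} T.~Barbot and Q.~M\'erigot, \emph{Anosov AdS representations are quasi-Fuchsian}, Groups Geom. Dyn. \textbf{6} (2012), 441--483.

\bibitem{BeM} A.~F.~Beardon and B.~Maskit, \emph{Limit points of Kleinian groups and finite sided fundamental polyhedra}, Acta Math. \textbf{132} (1974), 1--12.

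\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, \emph{On smooth Cauchy hypersurfaces and Geroch's splitting theorem}, Comm. Math. Phys. \textbf{243} (2003), 461--470.

\bibitem{Bow} B.~H.~Bowditch, \emph{Convergence groups and configuration spaces}, in: Geometric group theory down under (Canberra, 1996), de Gruyter, 1999, 23--54.

\bibitem{DR} C.~Davalo and J.~M.~Riestenberg, \emph{Dirichlet domains for Anosov subgroups}, arXiv:2402.06408.

\bibitem{Geroch} R.~Geroch, \emph{Domain of dependence}, J. Math. Phys. \textbf{11} (1970), 437--449.

\bibitem{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017), 485--584.

\bibitem{GKW} O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Tameness of Riemannian locally symmetric spaces arising from Anosov representations}, arXiv:1508.04759.

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

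\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{Dynamics on flag manifolds: domains of proper discontinuity and cocompactness}, Geom. Topol. \textbf{22} (2018), 157--234.

\bibitem{Lab} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{Muller} O.~M\"uller, \emph{A note on invariant temporal functions}, arXiv:1502.02716.

\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem{Rossi} C.~Rossi Salvemini, \emph{Maximal extension of conformally flat globally hyperbolic space-times}, arXiv:1306.3753.

\bibitem{Smai} R.~Sma\"i, \emph{Anosov representations as holonomies of globally hyperbolic spatially compact conformally flat spacetimes}, arXiv:2104.06021.

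\bibitem{SmaiTSG} R.~Sma\"i, \emph{Globally hyperbolic spatially compact maximal conformally flat spacetimes arising from Anosov representations}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{37} (2021--2022), 137--175.

\end{thebibliography}

\end{document}
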